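\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}
\title{Entropy for surface group actions:\\ random covers and the $f$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen proved that, for a free group, $\Sigma$-entropy along uniformly random homomorphisms to symmetric groups equals the $f$-invariant, which is defined by Shannon entropies alone. We extend this theorem to a class of one-relator groups containing the fundamental group of every compact surface of negative Euler characteristic. The main step is a version of Bowen's theorem in which the image of a product of commutators and the coloring are both prescribed. As applications, the $f$-invariant of a closed orientable surface group action is independent of the separating curve used to define it, and random covers satisfy a large deviation principle and are asymptotically free with superexponentially small failure probability.
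\end{abstract}

\section{Introduction}

Bowen defined the $f$-invariant for actions of free groups in [Bo10a] and $\Sigma$-entropy for actions of sofic groups in [Bo10b]. In [Bo10c] he identified the first with the second, taken along uniformly random homomorphisms. In [Bo20, \S 2.5.1] he suggested an $f$-invariant for amalgamated free products and asked whether invariants of this kind depend on the splitting and whether they have a sofic interpretation. He named closed surface groups as an example. Here we prove the sofic interpretation for these groups, with uniformly random homomorphisms, and deduce independence of the choice of separating curve.

We begin with notation. Let $G$ be a finitely generated group and let $G\curvearrowright^T(X,\mu)$ be a measure-preserving action on a standard probability space. A {\em finite observable} is a measurable map $\phi$ from $X$ to a finite set $A$. Its Shannon entropy is $H(\phi)$. For finite nonempty $K\subset G$ put $\phi^K(x):=(\phi(T_\gamma x))_{\gamma\in K}$. Write $[n]=\{1,\dots,n\}$. Given a homomorphism $\sigma:G\to\sym(n)$ and a {\em coloring} $\psi:[n]\to A$, put $\psi^K(p):=(\psi(\sigma(\gamma)p))_{\gamma\in K}$. Let $d^K_\sigma(\phi,\psi)$ be the $l^1$-distance between the law of $\phi^K$ under $\mu$ and the law of $\psi^K$ under the uniform measure.

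\begin{defn}
Let $\Sigma$ be the sequence of uniform probability measures on the sets $\Hom(G,\sym(n))$. With $\sigma$ drawn from the $n$-th measure, set
$$h(\Sigma,T,\phi):=\inf_{K}\inf_{\epsilon>0}\limsup_{n\to\infty}\frac1n\log\bE\Big[\big|\{\psi:[n]\to A~:~d^K_\sigma(\phi,\psi)\le\epsilon\}\big|\Big].$$
Define $\underline h(\Sigma,T,\phi)$ in the same way with $\liminf$.
\end{defn}

Let $B(m)$ be the ball of radius $m$ about $e$ in the word metric. If $G$ is free on $s_1,\dots,s_r$, the $f$-invariant is
$$f(T,\phi):=\inf_m\Big((1-2r)H\big(\phi^{B(m)}\big)+\sum_{i=1}^rH\big(\phi^{B(m)\cup B(m)s_i}\big)\Big)\in[-\infty,\infty).$$
By [Bo10a], this infimum is a limit, it depends on $\phi$ only through the invariant $\sigma$-algebra that $\phi$ generates, and for a Bernoulli shift it is the entropy of the base.

\begin{thm}[{[Bo10c]}]\label{thm:free}
If $G$ is a free group of finite rank $r\ge1$ and $\phi$ is a finite observable, then $h(\Sigma,T,\phi)=\underline h(\Sigma,T,\phi)=f(T,\phi)$.
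\end{thm}

The statement in [Bo10c] mentions only $h$. Its proof covers $\underline h$ as well, as we recall after lemma \ref{lem:recode}.

Now let $g,r\ge1$. Let $G_1$ be free on $a_1,b_1,\dots,a_g,b_g$ and let $G_2$ be free on $s_1,\dots,s_r$. Let $w:=[a_1,b_1]\cdots[a_g,b_g]$, where $[a,b]=aba^{-1}b^{-1}$, and let $v$ be any nontrivial element of $G_2$. We study the group
\begin{equation}\label{eqn:G}
G:=\langle a_1,b_1,\dots,a_g,b_g,s_1,\dots,s_r~|~w=v\rangle=G_1*_{\langle w\rangle}G_2 .
\end{equation}
Taking $v=[s_1,s_2]\cdots[s_{r-1},s_r]$ gives the closed orientable surface groups of genus at least $2$. Taking $v=s_1^2\cdots s_r^2$ gives the closed nonorientable surface groups of genus at least $3$. Taking $v=s_1$ gives the free groups of rank at least $2$. In the surface case a uniformly random $\sigma$ is a uniformly random $n$-sheeted cover with labeled fiber.

For an action $T$ of $G$, let $T|G_i$ denote its restriction to $G_i$. Let $\nu_L$ be the law of $(\phi(T_w^ix))_{0\le i<L}$, and let
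$$h_w(\phi):=\lim_{L\to\infty}H(\nu_L)/L=\inf_LH(\nu_L)/L$$
be the Kolmogorov--Sinai entropy rate of $\phi$ under $T_w$. Following the suggestion in [Bo20], define
\begin{eqnarray*}
F(T,\phi)&:=&f(T|G_1,\phi)+f(T|G_2,\phi)-h_w(\phi),\\
f(T,\phi)&:=&\inf_KF(T,\phi^K),
\end{eqnarray*}
where $K$ ranges over the finite nonempty subsets of $G$. Our main result is:

\begin{thm}\label{thm:main}
Let $G$ be as in (\ref{eqn:G}), let $G\curvearrowright^T(X,\mu)$ and let $\phi$ be a finite observable. Then
$$h(\Sigma,T,\phi)=\underline h(\Sigma,T,\phi)=f(T,\phi)=\lim_{m\to\infty}F\big(T,\phi^{B(m)}\big).$$
\end{thm}

The action need not be ergodic or free. When $G$ is a free group, theorems \ref{thm:free} and \ref{thm:main} show that the two meanings of $f$ agree.

Theorem \ref{thm:free} counts the models for $G_1$ and for $G_2$ separately. To glue two models we need them to have the same coloring $\psi$ and the same permutation $\pi=\sigma(w)=\sigma(v)$. A priori, the models for either group might concentrate on an exponentially small set of pairs $(\pi,\psi)$. We rule this out for $G_1$ by proving a refinement of theorem \ref{thm:free} that holds for individual pairs. Write $\cyc(\pi)$ for the number of cycles of $\pi$.

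\begin{defn}
A sequence of pairs $\pi_i\in\sym(n_i)$, $\psi_i:[n_i]\to A$ with $n_i\to\infty$ is {\em admissible} if
\begin{enumerate}
\item each $\pi_i$ is even;
\item $\cyc(\pi_i)\le Cn_i/\log n_i$ for some constant $C$;
\item for every $L$, the law of $(\psi_i(\pi_i^jp))_{0\le j<L}$, with $p$ uniform in $[n_i]$, converges to $\nu_L$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:second}
Let $G_1\curvearrowright^T(X,\mu)$, let $\phi$ be a finite observable and let $(\pi_i,\psi_i)$ be admissible. Choose $\sigma_i$ uniformly among the homomorphisms $G_1\to\sym(n_i)$ that send $w$ to $\pi_i$. Then
$$\inf_{K\subset G_1}\inf_{\epsilon>0}\limsup_{i\to\infty}\frac1{n_i}\log\bP\big[d^K_{\sigma_i}(\phi,\psi_i)\le\epsilon\big]=f(T,\phi)-h_w(\phi),$$
and the same holds with $\liminf$.
\end{thm}

Section \ref{sec2} proves theorem \ref{thm:second}, and section \ref{sec3} deduces theorem \ref{thm:main}. Both use theorem \ref{thm:free}.

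Among earlier extensions of Bowen's work, the closest are Seward's $f$-invariant for virtually free groups [Se14] and Shriver's formula for the relative $f$-invariant [Sh23]. Shriver conditions a random homomorphism of a free group on local statistics, whereas theorem \ref{thm:second} conditions on the exact value of a word. Formulas shaped like $F$ hold for free entropy dimension [BDJ08] and for sofic dimension [DKP14]. The latter counts approximate homomorphisms up to factors $e^{o(n\log n)}$, while here we must count exact ones up to $e^{o(n)}$. The idea of repairing a surface relation by adding a few points comes from the flexible stability theorem of Lazarovich, Levit and Minsky [LLM19]. We use a different repair, whose outcomes can be counted.

\subsection{Application I: independence of the splitting}

The quantity $h(\Sigma,T,\phi)$ does not refer to a presentation of $G$. Also, the uniform measure on $\Hom(G,\sym(n))$ is preserved by automorphisms of $G$, as was used in [Bo10c]. So theorem \ref{thm:main} gives:

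\begin{thm}
The number $f(T,\phi)$ is the same for all presentations of $G$ of the form (\ref{eqn:G}), and is unchanged when $T$ is composed with an automorphism of $G$. In particular, all essential separating simple closed curves on a closed orientable surface give the same value, whatever the genera of the two sides.
\end{thm}

We do not treat splittings along nonseparating curves.

In the other direction, the formula lets us compute $\Sigma$-entropy. Each term of $F$ is additive under direct products and $f$ is a limit of values of $F$. Therefore
\begin{equation}\label{eqn:product}
f(T\times T',\phi\times\phi')=f(T,\phi)+f(T',\phi').
\end{equation}
If $X$ is finite, $\mu$ is uniform and $\phi$ is injective, then $f(T,\phi)=(2-2g-r)\log|X|$. The coefficient is the Euler characteristic of $G$.

Next let $G$ act on $A^G$ by $T_\gamma x(\gamma')=x(\gamma'\gamma)$ and let $\phi(x)=x(e)$. For an invariant measure $\mu$ write $f(\mu):=f(T,\phi)$. Suppose $\mu=\beta^G$ is a product measure. Under a subgroup $\Lambda$, the observable $\phi^K$ generates a Bernoulli shift with base entropy $|K\Lambda/\Lambda|H(\beta)$. Hence
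$$F(T,\phi^K)=\Big(|KG_1/G_1|+|KG_2/G_2|-|K\langle w\rangle/\langle w\rangle|\Big)H(\beta).$$
The coefficient is the number of vertices minus the number of edges of a nonempty finite subforest of the Bass--Serre tree. It is at least $1$, with equality for $K=\{e\}$. Thus $f(\beta^G)=H(\beta)$.

\subsection{Application II: large deviations for random covers}

The {\em empirical measure} of $(\sigma,\psi)$ is the law of $(\psi(\sigma(\gamma)p))_{\gamma\in G}$ for uniform $p\in[n]$. It belongs to the compact space of invariant probability measures on $A^G$. Theorem \ref{thm:main} gives matching upper and lower exponential rates for small neighborhoods of each point of this space. On a compact space this implies a full large deviation principle [DZ98, theorem 4.1.11].

\begin{cor}\label{cor:ldp}
Let $G$ be as in (\ref{eqn:G}). Choose $\sigma\in\Hom(G,\sym(n))$ and $\psi:[n]\to A$ uniformly and independently. Their empirical measure satisfies the large deviation principle with speed $n$ and rate function $\mu\mapsto\log|A|-f(\mu)$.
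\end{cor}

For closed orientable surface groups, Magee and Puder [MP23] showed that $\sigma(\gamma)$ has a bounded expected number of fixed points when $\gamma\ne e$. See [PZ22] for free products. Our proofs do not use this, and they yield the following tail bound. For free groups it follows from [Sh23].

\begin{thm}
Let $G$ be as in (\ref{eqn:G}). For every $\gamma\ne e$ and $0<t\le1$,
$$\lim_{n\to\infty}\frac1n\log\bP\big[\sigma(\gamma)\textrm{ has at least $tn$ fixed points}\big]=-\infty.$$
\end{thm}

\begin{proof}
Let $|A|=q$. On the event in question, the empirical measure of every coloring lies in the closed set of invariant $\mu$ with $\mu\{x:x(e)=x(\gamma)\}\ge t$. Fix such a $\mu$ and let $\beta$ be uniform on $\{0,1\}$. If $(\psi,\xi):[n]\to A\times\{0,1\}$ is a sufficiently accurate model of $\mu\times\beta^G$ over $\sigma$, then
$$J:=\{p~:~\psi(p)=\psi(\sigma(\gamma)p),\ \xi(p)=0,\ \xi(\sigma(\gamma)p)=1\}$$
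has at least $tn/5$ elements. Since $\sigma(\gamma)J\cap J=\emptyset$, the model is determined by $\xi$, $J$ and the values of $\psi$ off $J$. So each $\sigma$ has at most $4^nq^{(1-t/5)n}$ such models. By theorem \ref{thm:main} and (\ref{eqn:product}),
$$f(\mu)+\log2\le\log4+(1-t/5)\log q.$$
Corollary \ref{cor:ldp} now bounds the $\limsup$ by $\log2-(t/5)\log q$. Let $q\to\infty$.
\end{proof}

In particular $\Sigma$ is asymptotically free. For such a sequence, all finite generating observables have the same $\Sigma$-entropy rate ([Bo10b]; see [Bo10c, \S1] for random homomorphisms). So their common value $f(T)$ is a measure-conjugacy invariant.

\section{Proof of theorem \ref{thm:second}}\label{sec2}

Fix $G_1\curvearrowright^T(X,\mu)$ and $\phi:X\to A$. Abbreviate $f=f(T,\phi)$ and $h_w=h_w(\phi)$. Put
$$a:=a_1,\qquad b:=b_1,\qquad u:=[a_2,b_2]\cdots[a_g,b_g],\qquad c:=u^{-1}b,$$
with $u=e$ if $g=1$. Then $a,c,a_2,b_2,\dots,a_g,b_g$ is a free basis and $w=aba^{-1}c^{-1}$. So
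\begin{equation}\label{eqn:conj}
\sigma(w)=\pi\quad\Longleftrightarrow\quad\sigma(a)\textrm{ conjugates }\sigma(b)=\sigma(u)\sigma(c)\textrm{ to }\pi\sigma(c).
\end{equation}
Let $\cM_n(K,\epsilon)$ be the set of pairs $(\sigma,\psi)$ with $\sigma\in\Hom(G_1,\sym(n))$ and $d^K_\sigma(\phi,\psi)\le\epsilon$. By theorem \ref{thm:free}, the infimum over $K,\epsilon$ of the upper or lower exponential growth rate of $|\cM_n(K,\epsilon)|/n!^{2g}$ is $f$. Define
$$N(\pi,\psi;K,\epsilon):=\frac{\big|\{\sigma~:~\sigma(w)=\pi,\ (\sigma,\psi)\in\cM_n(K,\epsilon)\}\big|}{n!^{2g-1}}.$$
By lemma \ref{lem:solutions} below, this is the probability in theorem \ref{thm:second} up to a factor $e^{o(n)}$. We will bound it above by deleting a few edges from the Schreier graph of $\sigma$, and below by adding a few vertices.

\subsection{Counting without colors}

\begin{lem}\label{lem:cycles}
Let $v\ne e$ belong to a free group of finite rank, and let $\sigma$ be a uniformly random homomorphism from this group to $\sym(n)$. There is $\kappa=\kappa(v)>0$ with $\bE[n^{\kappa\cyc(\sigma(v))}]\le e^{o(n)}$. In particular,
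$$\bP\big[\cyc(\sigma(v))>Cn/\log n\big]\le e^{-\kappa Cn+o(n)}.$$
\end{lem}

\begin{proof}
We may assume that $v=x_t\cdots x_1$ is cyclically reduced. Read indices modulo $t$. Attach to each $p\in[n]$ a {\em stub} $(p,x)$ for each generator or inverse generator $x$. The edge $\sigma(s)p=q$ joins the stubs $(p,s)$ and $(q,s^{-1})$. Reveal the edges one at a time, taking the generators in turn and $p=1,\dots,n$ for each. Each move joins a specified stub $\alpha=(p,s)$ to a stub $\alpha'$ that is uniform among $n-p+1$ possibilities.

At each stage consider the directed graph on $[n]\times\Z/t\Z$ with an arc from $(p,i)$ to $(\sigma(x_{i+1})p,i+1)$ whenever the relevant edge has been revealed. Its components are paths and cycles. The {\em ends} of a path from $(p,i)$ to $(q,j)$ are the unused stubs $(p,x_i^{-1})$ and $(q,x_{j+1})$. Call these two stubs adjacent. Each stub is an end of at most $t$ paths. Call a component {\em closed} if it is a cycle or if its two ends coincide. At the start no component is closed, since $v$ is cyclically reduced. At the finish there are $\cyc(\sigma(v))$ closed components.

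Call a move {\em exceptional} if $\alpha'$ is within distance $2$ of $\alpha$ for this adjacency. There are at most $2t^2$ such choices of $\alpha'$. Any move adds at most $t$ arcs, so it creates at most $t$ closed components.

Consider a new component formed in a nonexceptional move. It is a concatenation of old paths. If it is a path made of exactly two old paths, then one of its ends was adjacent to $\alpha$ and the other to $\alpha'$, so it is not closed. Otherwise it contains an old path with both ends in $\{\alpha,\alpha'\}$. That path was closed, because $\alpha$ and $\alpha'$ were not adjacent. So a nonexceptional move does not increase the number of closed components.

Thus $\cyc(\sigma(v))\le tE$, where $E$ is the number of exceptional moves. Let $r$ be the rank and $M=\lceil2t^2\sqrt n\rceil$. Successive conditioning gives
$$\bE\big[n^{E/2}\big]\le\prod_{j=1}^n(1+M/j)^r=\binom{n+M}{M}^r=e^{o(n)}.$$
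Take $\kappa=1/(2t)$.
\end{proof}

Every even permutation is a product of two full cycles (see [Be72]). We need a counting version of this fact, with some values prescribed.

\begin{lem}\label{lem:two}
Let $\rho_1,\rho_2\in\sym(m)$ be even. Let $\chi_0:U\to U'$ be a bijection between subsets of $[m]$ of size $k\le m-2$. Suppose $\rho_i(U')\cap U=\emptyset$ for $i=1,2$. Then $\chi_0$ has at least $(m-k-2)!$ extensions $\chi\in\sym(m)$ such that $\rho_1\chi$ and $\rho_2\chi$ are $m$-cycles.
\end{lem}

\begin{proof}
The partial maps $\rho_i\chi_0$ have no cycles. We extend one value at a time, keeping this property. When $j$ values remain undefined, the graph of each partial map $\rho_i\chi$ consists of $j$ paths. Of the $j$ available values at a given point, at most one closes a cycle for each $i$. So there are at least $j-2$ choices while $j\ge3$.

When $j=2$ there are two completions, of opposite signs. For each $i$, one completion makes $\rho_i\chi$ an $m$-cycle and the other gives it two cycles. The sign of $\rho_i\chi$ decides which. Since $\rho_1$ and $\rho_2$ are even, the same completion works for both.
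\end{proof}

\begin{lem}\label{lem:solutions}
Let $m\ge2$ and let $\rho\in\sym(m)$ be even.
\begin{enumerate}
\item The number of $\sigma\in\Hom(G_1,\sym(m))$ with $\sigma(w)=\rho$ is $m!^{2g-1}e^{o(m)}$, uniformly in $\rho$.
\item Let $\chi_0:U\to U'$ be a bijection between disjoint subsets of size $k$, where $3k+2\le m$ and $\rho(U')\cap U=\emptyset$. Then for at least $2^{-m}m^{-k-2}m!^{2g-1}$ of these homomorphisms, $\sigma(c)$ extends $\chi_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the images of $a_2,b_2,\dots,a_g,b_g$ first. The resulting $\sigma(u)$ is even. If $\sigma(u)U'\cap U=\emptyset$, then lemma \ref{lem:two} and (\ref{eqn:conj}) give at least $(m-k-2)!\ge m!\,m^{-k-2}$ choices of $(\sigma(c),\sigma(a))$. The case $k=0$ is the lower bound in (1).

For uniformly random images, the law of $\sigma(u)$ is conjugation invariant. So the probability that $\sigma(u)U'$ misses $U$ is the same for all $k$-sets $U$ disjoint from $U'$. At least one of these sets is always missed, since $m\ge3k$. Hence the probability is at least $2^{-m}$, which proves (2).

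Once $\sigma(b)$ is also chosen, (\ref{eqn:conj}) confines $\sigma(a)$ to a coset of the centralizer of $\sigma(b)$. The orders of the centralizers sum to $m!$ times the number of partitions of $m$, and that number is $e^{o(m)}$. This is the upper bound in (1).
\end{proof}

\subsection{Frames}

Let $(\pi,\psi)$ run through an admissible sequence. We drop the index $i$ and write $n$ for the size. A {\em $\pi$-path} of length $L$ is a sequence of $L$ distinct points $p,\pi p,\dots,\pi^{L-1}p$. Its {\em word} is the sequence of their colors.

\begin{lem}\label{lem:blocks}
Fix $L\ge1$ and $0<\theta\le1$. There is a family of pairwise disjoint $\pi$-paths of two kinds. Those of the first kind have length $L$, and $(\theta\nu_L(z)/L+o(1))n$ of them have word $z$, for each $z\in A^L$. Those of the second kind have length $\lceil\sqrt{\log n}\,\rceil$ and cover $(1-\theta+o(1))n$ points.
\end{lem}

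\begin{proof}
Let $M=\lceil\sqrt{\log n}\,\rceil$. Cut the cycles into paths of length $M$, discarding at most $M\cyc(\pi)=o(n)$ points. Treat these paths independently. With probability $1-\theta$, keep a path whole. Otherwise choose a uniform residue modulo $L$ and keep all subpaths of length $L$ whose starting position has that residue. All but $o(n)$ points start a kept subpath with probability $\theta/L$. So the quantities in the statement have the right means. Their variances are $O(Mn)$, and Chebyshev's inequality finishes the proof.
\end{proof}

For the rest of section \ref{sec2}, $\ell$ is a large integer and
$$L:=\ell^2,\qquad\eta:=\ell^{-1/2}.$$
Inequalities are asserted for $\ell$ large and then $n$ large in terms of $\ell$. The letter $\delta$ denotes a positive quantity that is independent of $n$ and tends to $0$ as $\ell\to\infty$. It may change from line to line, and may depend on $g$, $C$, $K$ and the process. We will use three elementary facts about integers $k=O(\eta n)$.
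\begin{itemize}
\item A set of size $O(n)$ has at most $e^{\delta n}$ subsets of size at most $k$.
\item $k!\ge(k/e)^k\ge n^ke^{-\delta n}$.
\item Changing $k$ colors, changing the generators at $k$ points, and adding $k$ points together change $d^K_\sigma(\phi,\psi)$ by at most $\delta$.
\end{itemize}

Apply lemma \ref{lem:blocks} with length $L+2\ell$ and $\theta=1$. Call the resulting paths of length $L+2\ell$ {\em frames}. The first $\ell$ points and the last $\ell$ points of a frame $P$ are its two {\em windows}. The middle $L$ points form its {\em core}, whose word we denote by $z_P$. The frames depend only on $(\pi,\psi)$, and
\begin{equation}\label{eqn:frames}
|\{P:z_P=z\}|=(\nu_L(z)+o(1))\frac n{L+2\ell}\qquad\forall z\in A^L.
\end{equation}

Cutting an $a$-edge breaks $\pi$ in two places. We want one break to lie in a specified window and the other to lie in a small set $R$ whose colors can be ignored. The {\em segments} of a set $R\subset[n]$ are its connected components in the graph of $\pi$. Each is a $\pi$-path or a whole cycle.

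\begin{defn}
Let $\sigma(w)=\pi$ and $R\subset[n]$. A frame $P$ is {\em good} if $P\cup\pi^{-1}P$ is disjoint from $R$ and each window of $P$ contains a point $y$ with $\sigma(c)y\in R$. We say $\sigma$ is {\em regular} if there is a set $R$ with at most $4\eta Cn/\log n$ segments for which all but at most $12\eta n/L$ frames are good.
\end{defn}

For such an $R$, equation (\ref{eqn:frames}) shows that at most $13\eta n$ points lie outside the cores of good frames.

\begin{lem}\label{lem:regular}
There is $\kappa'=\kappa'(\ell)>0$ such that at most $n^{-\kappa'n}n!^{2g-1}$ solutions of $\sigma(w)=\pi$ are not regular.
\end{lem}

\begin{proof}
List $[n]$ cycle by cycle, each cycle in its cyclic order. Divide the list into $Q\le\lceil\sqrt n\,\rceil$ consecutive intervals of size at most $\lceil\sqrt n\,\rceil$. Call a window {\em poor} for a map $[n]\to[n]$ if its image meets fewer than $\ell/2$ intervals. For a uniformly random map the windows are poor independently, each with probability at most $2^\ell(2\ell/\sqrt n)^{\ell/2}\le1/n$. Put $\zeta=\eta/(2L)$. The number of permutations with at least $2\zeta n$ poor windows is therefore at most $n^n2^nn^{-2\zeta n}$.

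The centralizer of any $\rho\in\sym(n)$ has order at most $n^{\cyc(\rho)}$. By (\ref{eqn:conj}), the number of solutions for which $\sigma(c)$ has at least $2\zeta n$ poor windows and $\cyc(\sigma(b))\le\zeta n$ is at most
$$(2e)^nn^{-\zeta n}n!^{2g-1}.$$
The number of solutions with $\cyc(\sigma(b))>\zeta n$ is the same for all conjugates of $\pi$, and there are at least $n!e^{-Cn}$ conjugates. By lemma \ref{lem:cycles} this number is at most
$$e^{Cn+o(n)}n^{-\kappa(b)\zeta n}n!^{2g-1}.$$

It remains to show that $\sigma$ is regular if $\sigma(c)$ has fewer than $\eta n/L$ poor windows. Let $R$ be a random union of intervals, each included independently with probability $\eta$. The expected number of segments is at most $\eta(\cyc(\pi)+Q)$. For all but $\cyc(\pi)+Q=o(n)$ frames, $P\cup\pi^{-1}P$ lies in a single interval. If such a frame has no poor window, it fails to be good with probability at most $\eta+2(1-\eta)^{\ell/2}\le2\eta$. So the expected number of frames that are not good is at most $4\eta n/L$. By Markov's inequality, there is an $R$ for which both quantities are at most three times these bounds.
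\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Along an admissible sequence, for all $K$ and $\epsilon$,
$$\limsup\frac1n\log N(\pi,\psi;K,\epsilon)\le\limsup_{n\to\infty}\frac1n\log\frac{|\cM_n(K,2\epsilon)|}{n!^{2g}}-h_w.$$
\end{prop}

\begin{proof}
Let $\Omega$ be the set of regular $\sigma$ with $\sigma(w)=\pi$ and $d^K_\sigma(\phi,\psi)\le\epsilon$. By lemma \ref{lem:regular} it suffices to prove
\begin{equation}\label{eqn:goal}
n!\,|\Omega|\le e^{(\delta-h_w)n}|\cM_n(K,2\epsilon)|.
\end{equation}
We will delete a small set of edges from the Schreier graph of each $\sigma\in\Omega$. Every way of replacing them gives a model, but few ways give a copy of $(\pi,\psi)$.

Fix $\sigma\in\Omega$ and a set $R$ that witnesses regularity. The Schreier graph has an edge labeled $x$ from $p$ to $\sigma(x)p$ for each $x\in\{a_1,b_1,\dots,a_g,b_g\}$. Write $w=x_{4g}\cdots x_1$ in these letters and their inverses. The walk from $p$ to $\pi p$ that spells $w$ has $4g$ {\em steps} $(p,1),\dots,(p,4g)$, which we call the steps at $p$. Step $(p,4g)$ is followed by $(\pi p,1)$. Thus the steps, their labels and their cyclic order depend only on $\pi$. Every edge is crossed by exactly two steps.

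Call two cycles of $\pi$ {\em neighbors} if some edge is crossed by a step of each. Any two cycles in the same $\sigma(G_1)$-orbit are joined by a chain of neighbors. To see this, note that at each point $p$ and for each $i$, the stubs $(p,x_i^{-1})$ and $(p,x_{i+1})$ are used by consecutive steps. These pairs link all $4g$ stubs at $p$ together, because the standard gluing of the $4g$-gon has a single vertex. So a class of cycles that is closed under taking neighbors, and crosses one edge at $p$, crosses every edge at $p$.

\medskip
{\em Ordering the steps.} Let $O$ be the union of the $\sigma(G_1)$-orbits that miss $R$. Good frames miss both $R$ and $O$, so $|R|,|O|\le13\eta n$. Call a cycle a {\em root} if it meets $R$. Each cycle outside $O$ has a finite {\em depth}, its distance from the roots in the neighbor graph. Let $q=\lceil\log n\rceil$. Choose $i_0$ such that at most $\cyc(\pi)/q$ nonroot cycles have depth congruent to $i_0$ modulo $q$. The {\em level} of a nonroot cycle outside $O$ is the residue in $\{0,\dots,q-1\}$ of its depth minus $i_0$.

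For each cycle $\omega$ of positive level, choose an edge $e_\omega$ that it shares with a cycle of depth one less. That cycle is either a root or has level one less. Arrange the steps at points outside $O$ into {\em runs} of consecutive steps, in the following order.
\begin{enumerate}
\item First take one run around each nonroot cycle, in order of decreasing level. If $\omega$ has positive level, its run ends with the step that crosses $e_\omega$.
\item Next take one run for each segment of the complement of $R$ in the union of the roots.
\item Last take one run for each segment of $R$.
\end{enumerate}
Settle all remaining choices of order and starting point by a rule independent of $\sigma$. Every segment in (2) is followed along $\pi$ by a segment of $R$. So the number of runs other than those around cycles of positive level is at most
\begin{equation}\label{eqn:runs}
\cyc(\pi)/q+8\eta Cn/\log n\le9\eta Cn/\log n.
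\end{equation}

\medskip
{\em Deleting edges.} Call a good frame $P$ {\em clean} if no step at a point of $P\cup\pi^{-1}P$ crosses any $e_\omega$. All but at most $4\cyc(\pi)=o(n)$ good frames are clean. For each clean $P$, choose $y_P$ in its first window with $\sigma(c)y_P\in R$. Let $e_P$ be the $a$-edge that ends at $y_P$. Since $w=aba^{-1}c^{-1}$, this edge is crossed by the step $(\pi^{-1}y_P,4g)$ and by a step at $\sigma(c)y_P\in R$.

The edges $e_\omega$ and $e_P$ are all distinct. Let $\Delta$ be the set of them and put $k=|\Delta|\le2n/L$. The construction has three consequences.
\begin{enumerate}
\item[(i)] In our order, $e_\omega$ is first crossed by the last step of the run around $\omega$.
\item[(ii)] The edge $e_P$ is first crossed by the step $(\pi^{-1}y_P,4g)$, which arrives at $y_P$.
\item[(iii)] The walk from $y_P$ to the last point of the core of $P$ crosses no edge of $\Delta$.
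\end{enumerate}
For (iii), observe that this walk consists of the steps at points $p$ with $p,\pi p\in P$ and $\pi p\ne y_P$. Such a point is neither in $R$ nor of the form $\pi^{-1}y_{P'}$.

Let $Y_\sigma$ be the Schreier graph, colored by $\psi$, with $\Delta$ and all edges inside $O$ deleted. Its vertex set is still $[n]$.

The {\em plan} of $\sigma$ consists of $R$, $O$, the levels, the set of steps in (i), and the set of points $y_P$. It determines $k$, the ordered list of runs and the clean frames. There are at most $q^{\cyc(\pi)}=e^{o(n)}$ choices of levels, and the other items are subsets of size $O(\eta n)$. So there are at most $e^{\delta n}$ plans. Fix one, and let $\Omega_0\subset\Omega$ be the set of homomorphisms with that plan. Let
$$\cY:=\{\lambda Y_\sigma~:~\sigma\in\Omega_0,\ \lambda\in\sym(n)\},$$
where $\lambda$ relabels the vertices and carries the colors and edges along.

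\medskip
{\bf Claim 1}. $|\cY|\,|O|!^{2g}\,n^k\le e^{\delta n}|\cM_n(K,2\epsilon)|$.

{\bf Claim 2}. Each $Y\in\cY$ equals $\lambda Y_\sigma$ for at most $|O|!^{2g}\,n^ke^{(\delta-h_w)n}$ pairs $(\sigma,\lambda)\in\Omega_0\times\sym(n)$.
\medskip

Multiplying these bounds and summing over plans gives (\ref{eqn:goal}).

To prove claim 1, suppose $Y\in\cY$ lacks $|O|+k_x$ edges labeled $x$, so that $\sum_xk_x=k$. The number of ways to complete $Y$ to a Schreier graph is
$$\prod_x(|O|+k_x)!\ge|O|!^{2g}n^ke^{-\delta n}.$$
Every completion differs in $O(\eta n)$ edges from a relabeled copy of some $(\sigma,\psi)$ with $\sigma\in\Omega_0$. So it lies in $\cM_n(K,2\epsilon)$. Each element of $\cM_n(K,2\epsilon)$ is a completion of at most $\binom{2gn}{2g|O|+k}\le e^{\delta n}$ members of $\cY$. This proves claim 1.

To prove claim 2, we reconstruct $(\sigma,\lambda)$ from $Y$ by tracing the $\lambda$-images of the runs in order. At the start of each run we specify its initial vertex, in at most $n$ ways. At a step of type (i) or (ii) we specify the vertex where it arrives and restore the missing edge. Any other step follows an edge of $Y$ or an edge already restored, so it is forced. A step of type (i) also involves no choice, because it returns to the initial vertex of its run.

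Consider a step of type (ii). Let $\hat\nu(z)$ be the proportion of $p\in[n]$ with $(\psi(\pi^ip))_{0\le i<L}=z$. Suppose the core of $P$ starts at $\pi^ty_P$; the number $t$ is known from the plan. By (iii), the walk from $\lambda(y_P)$ that spells $w^{t+L-1}$ lies in $Y$, and the colors it sees after $w^t,\dots,w^{t+L-1}$ spell $z_P$. Now $Y$ is a copy of a subgraph of a Schreier graph that is colored by $\psi$ and in which $w$ acts as $\pi$. So at most $n\hat\nu(z_P)$ vertices of $Y$ have this property.

The number of cycles of positive level plus the number of clean frames is $k$. By (\ref{eqn:runs}), the total number of possibilities so far is at most
$$n^ke^{9\eta Cn}\prod_{P\textrm{ clean}}\hat\nu(z_P).$$
These choices determine $\lambda$ and $\sigma$ outside $O$. There are $|O|!$ choices for $\lambda$ on $O$. By lemma \ref{lem:solutions} there are at most $|O|!^{2g-1}e^{o(n)}$ choices for $\sigma$ on $O$.

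It remains to bound the product. Put $I(z):=\min\{-\log\nu_L(z),L\log|A|\}$. Then $\hat\nu(z)\le e^{-I(z)+o(1)}$ for every $z$. Since $\log^+x\le x$,
$$\sum_z\nu_L(z)I(z)=H(\nu_L)-\sum_{z:\,\nu_L(z)>0}\nu_L(z)\log^+\frac{|A|^{-L}}{\nu_L(z)}\ge Lh_w-1.$$
At most $12\eta n/L+o(n)$ frames are not clean. So (\ref{eqn:frames}) gives
$$\sum_{P\textrm{ clean}}I(z_P)\ge\frac{Lh_w-1}{L+2\ell}\,n-12\eta n\log|A|-o(n)\ge(h_w-\delta)n.$$
This proves claim 2 and the proposition.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $(\pi',\psi')$ run through an admissible sequence, with size $n'$. For all $K$ and $\epsilon$,
$$\liminf\frac1{n'}\log N(\pi',\psi';K,\epsilon)\ge f-h_w.$$
\end{prop}

\begin{proof}
We may assume $f>-\infty$. Put $m=\lceil40\eta n'\rceil$ and $n=n'-m$. We will take models on $n$ points, add $m$ points to each, and obtain models in which $w$ acts as $\pi'$ and the coloring is $\psi'$.

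\medskip
{\em The initial models.} By theorem \ref{thm:free} and a diagonal argument, there are finite sets $K_n\uparrow G_1$ and numbers $\epsilon_n\to0$ such that
$$|\cM_n(K_n,\epsilon_n)|\ge n!^{2g}e^{(f-o(1))n}.$$
Choose $C>0$ with $\log|A|-\kappa(w)C<f-1$. Discard the pairs $(\sigma,\psi)$ with $\cyc(\sigma(w))>Cn/\log n$. By lemma \ref{lem:cycles} these are a negligible proportion. Every sequence of remaining pairs with $n\to\infty$ gives an admissible sequence $(\sigma(w),\psi)$ with this constant $C$. So frames can be chosen for each value of $(\sigma(w),\psi)$ in such a way that (\ref{eqn:frames}) and lemma \ref{lem:regular} hold uniformly. Discard also the pairs with $\sigma$ not regular. There are at most $|A|^nn^{-\kappa'n}n!^{2g}$ of them. The set $\cS$ of surviving pairs has size at least $n!^{2g}e^{(f-o(1))n}$.

Let $(\sigma,\psi)\in\cS$, put $\pi=\sigma(w)$, and let $R$ witness regularity. Choose a set $D_0$ of size at most $n/\ell^3+\cyc(\pi)$ that meets every cycle and every $\pi$-path of length $\ell^3$. Form $D$ by adding to $D_0$ one point $y$ with $\sigma(c)y\in R$ from each window of each good frame. Then $k:=|D|\le3n/L$. We make these choices once for each member of $\cS$. Shrinking $\cS$ by a factor of at most $n$, we may assume that $k$ is constant on $\cS$.

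Call a good frame $P$ {\em intact} if it misses $D_0\cup\sigma(c)D_0$ and $\nu_L(z_P)>0$. At most $2|D_0|+o(n)$ good frames are not intact. So at most $14\eta n$ points lie outside the cores of intact frames.

\medskip
{\em Strands.} Adjoin to $[n]$ two new points $y^+$ and $y^-$ for each $y\in D$. Call the resulting set $V=[n]\sqcup D^+\sqcup D^-$. Define involutions of $V$ by
$$\tau:=\prod_{y\in D}(y~~y^+),\qquad\tau':=\prod_{y\in D}(\sigma(c)y~~y^-).$$
Draw an arc from $\tau'p$ to $\tau\pi p$ for each $p\in[n]$. All in-degrees and out-degrees are at most $1$. The points with no incoming arc are those of $D\cup D^-$. The points with no outgoing arc are those of $\sigma(c)D\cup D^+$. A directed cycle would therefore be a cycle of $\pi$ that misses $D$, and there is none. Since there are $n+2k$ vertices and $n$ arcs, the graph consists of exactly $2k$ paths, possibly including single vertices. Call them {\em strands}. Each has at most $\ell^3+2$ vertices.

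An intact frame misses $\sigma(c)D\subset R\cup\sigma(c)D_0$. It meets $D$ in exactly two points $y_1,y_2$, one in each window. So it gives the strand
$$y_1,\ \pi y_1,\ \dots,\ \pi^{-1}y_2,\ y_2^+.$$
Call these the {\em main} strands. Each contains the core of its frame, with between $1$ and $\ell$ further vertices on either side.

An {\em embedding} is an injection $j:V\to[n']$ such that
\begin{enumerate}
\item[(E1)] each strand is mapped, in order, onto a $\pi'$-path;
\item[(E2)] if $p$ is the last vertex of a strand, then $\pi'j(p)\notin j(V)$;
\item[(E3)] $\psi'\circ j=\psi$ on the cores of intact frames.
\end{enumerate}

{\bf Claim 1}. Each member of $\cS$ has at least $(2k)!\,e^{-(h_w+\delta)n'}$ embeddings.
\medskip

We first construct one. Apply lemma \ref{lem:blocks} to $(\pi',\psi')$ with length $L+2\ell+1$ and $\theta=1-20\eta$. The number of paths of the first kind that carry the word $z$ in positions $\ell+1,\dots,\ell+L$ is
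$$\big((1-20\eta)\nu_L(z)+o(1)\big)\frac{n'}{L+2\ell+1}.$$
Since $n\le(1-40\eta)n'$, this exceeds (\ref{eqn:frames}) whenever $\nu_L(z)>0$. So each main strand can be placed in a path of its own, with its core in those positions and with matching colors there. The last point of that path stays unused.

The other strands, each followed by one empty point, need at most $14\eta n+4k\le15\eta n'$ points. The paths of the second kind cover $(20\eta+o(1))n'$ points and their length tends to infinity. Filling them greedily wastes at most $\ell^3+3$ points in each, so there is enough room. This gives an embedding.

Define the {\em shape} of a main strand to be the pair consisting of the numbers of vertices before and after its core. The shape of any other strand is its length. There are at most $2\ell^3$ shapes. The {\em type} of a strand is its shape, together with its core word if it is main. Permuting the images of strands of equal type produces new embeddings. Their number is $(2k)!$ divided by the number of orderings of the multiset of types.

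Such an ordering is determined by its sequence of shapes and its sequence of core words. There are at most $(2\ell^3)^{2k}\le e^{\delta n}$ sequences of shapes. The number of sequences of words is at most the number of orderings of the multiset of core words of all frames. By (\ref{eqn:frames}) and the entropy bound for multinomial coefficients, this is at most $e^{nH(\nu_L)/L+o(n)}\le e^{(h_w+\delta)n'}$. Claim 1 follows.

\medskip
{\em Completing the homomorphism.} Fix an embedding $j$ and use it to regard $V$ as a subset of $[n']$. Let $M$ be the complement of $j([n])$. It has $m$ points and contains $D^+\cup D^-$. Extend $\tau$ and $\tau'$ by the identity.

Condition (E1) says that $\pi'\tau'p=\tau\pi p$ for each of the $n$ original points $p$. Hence
\begin{equation}\label{eqn:rho}
\tau\pi'\tau'=\pi\sqcup\rho
\end{equation}
for a permutation $\rho$ of $M$. This $\rho$ is even, because $\pi$ and $\pi'$ are even and $\tau,\tau'$ have the same sign. For $y\in D$, the point $\sigma(c)y$ ends a strand. So (E2) gives
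$$\rho(y^-)=\tau\pi'\sigma(c)y\notin V.$$
Thus $\rho(D^-)\cap D^+=\emptyset$. By lemma \ref{lem:solutions} there are at least $2^{-m}m^{-k-2}m!^{2g-1}$ homomorphisms $\sigma_M:G_1\to\sym(M)$ with
$$\sigma_M(w)=\rho,\qquad\sigma_M(c)y^+=y^-\quad\forall y\in D.$$
Choose one and put $\tilde\sigma=\sigma\sqcup\sigma_M$. Then $\tilde\sigma(c)\tau\tilde\sigma(c)^{-1}=\tau'$.

Define $\sigma':G_1\to\sym(n')$ by $\sigma'(a)=\tau\tilde\sigma(a)$ and $\sigma'=\tilde\sigma$ on the other generators. The elements $b$ and $c$ do not involve $a$. So by (\ref{eqn:rho}),
$$\sigma'(w)=\tau\,\tilde\sigma(aba^{-1})\,\tau\,\tilde\sigma(c)^{-1}=\tau\,\tilde\sigma(w)\,\tau'=\pi'.$$
The pair $(\sigma',\psi')$ is obtained from a copy of $(\sigma,\psi)$ by adding $m$ points, changing $2k$ edges and changing at most $14\eta n$ colors. Therefore $d^K_{\sigma'}(\phi,\psi')\le\epsilon_n+\delta\le\epsilon$.

By claim 1 and the bound $(2k)!\,m^{-k}\ge(n')^ke^{-\delta n'}$, the number of tuples $(\sigma,\psi,j,\sigma_M)$ is at least
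\begin{equation}\label{eqn:tuples}
n!^{2g}\,m!^{2g-1}\,(n')^k\,e^{(f-h_w-\delta)n'}.
\end{equation}

{\bf Claim 2}. Each $\sigma'$ arises from at most $(n'!/m!)\,(n')^ke^{\delta n'}$ tuples.
\medskip

There are $n'!/m!$ choices for the restriction of $j$ to $[n]$. As a permutation of $[n']$, $\tau$ is a product of $k$ disjoint transpositions, so it has at most $(n')^{2k}/k!\le(n')^ke^{\delta n'}$ possible values. The coloring $\psi$ differs from $\psi'\circ j$ in at most $14\eta n$ places, which leaves at most $e^{\delta n'}$ choices. These data and $\sigma'$ determine $\tilde\sigma$, and hence $\sigma$ and $\sigma_M$. The pair $(\sigma,\psi)$ determines $D$. Finally $j(y^+)=\tau j(y)$ and $j(y^-)=\tilde\sigma(c)j(y^+)$. This proves claim 2.

Divide (\ref{eqn:tuples}) by the bound in claim 2 and use $n!\,m!\ge n'!\,e^{-\delta n'}$. The result is $N(\pi',\psi';K,\epsilon)\ge e^{(f-h_w-\delta)n'}$. Now let $\ell\to\infty$.
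\end{proof}

\begin{proof}[Proof of theorem \ref{thm:second}]
By lemma \ref{lem:solutions} we may replace the probability by $N(\pi_i,\psi_i;K,\epsilon)$. Proposition \ref{prop:upper} and theorem \ref{thm:free} bound the $\limsup$ version above by $f-h_w$. Proposition \ref{prop:lower} bounds the $\liminf$ version below by the same number.
\end{proof}

\section{Proof of theorem \ref{thm:main}}\label{sec3}

Let $G$ be as in (\ref{eqn:G}), let $G\curvearrowright^T(X,\mu)$ and let $\phi:X\to A$ be a finite observable. We first identify $F$ as the growth rate of the expected number of colorings that model the two restricted processes. For finite $K_1\subset G_1$ and $K_2\subset G_2$, and $\sigma$ uniform in $\Hom(G,\sym(n))$, put
$$E_n(K_1,K_2,\epsilon):=\bE\Big[\big|\{\psi:[n]\to A~:~d^{K_1}_\sigma(\phi,\psi)\le\epsilon,\ d^{K_2}_\sigma(\phi,\psi)\le\epsilon\}\big|\Big].$$

\begin{prop}\label{prop:F}
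$$F(T,\phi)=\inf_{K_1,K_2,\epsilon}\limsup_{n\to\infty}\frac1n\log E_n(K_1,K_2,\epsilon),$$
and the same holds with $\liminf$.
\end{prop}

\begin{proof}
Write $f_i=f(T|G_i,\phi)$ and $h_w=h_w(\phi)$. A homomorphism of $G$ is a pair $(\sigma_1,\sigma_2)$ of homomorphisms of $G_1$ and $G_2$ with $\sigma_1(w)=\sigma_2(v)$. This forces $\sigma_2(v)$ to be even.

If every generator has even exponent sum in $v$, then $\sigma_2(v)$ is always even. Otherwise choose $s_i$ with odd exponent sum. Multiplying $\sigma_2(s_i)$ by the transposition $(1~2)$ is an involution of $\Hom(G_2,\sym(n))$. It reverses the sign of $\sigma_2(v)$ and changes each $d^K_{\sigma_2}$ by $O(1/n)$. In both cases, lemma \ref{lem:solutions} gives
$$|\Hom(G,\sym(n))|=n!^{2g-1+r}e^{o(n)}.$$
Let $\cM'_n(K_2,\epsilon)$ be the set of pairs $(\sigma_2,\psi)$ with $\sigma_2(v)$ even and $d^{K_2}_{\sigma_2}(\phi,\psi)\le\epsilon$. By the same involution and theorem \ref{thm:free}, the infimum over $K_2,\epsilon$ of the upper or lower exponential growth rate of $|\cM'_n(K_2,\epsilon)|/n!^r$ is $f_2$. Moreover,
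\begin{equation}\label{eqn:sum}
E_n(K_1,K_2,\epsilon)=\frac{e^{o(n)}}{n!^r}\sum_{(\sigma_2,\psi)\in\cM'_n(K_2,\epsilon)}N(\sigma_2(v),\psi;K_1,\epsilon).
\end{equation}

Fix $C$. For even $\pi\in\sym(n)$ with $\cyc(\pi)\le Cn/\log n$, theorem \ref{thm:second} has two uniform consequences.
\begin{enumerate}
\item[(U)] For each real $t>f_1-h_w$ there are $K_1$ and $\epsilon$ such that $N(\pi,\psi;K_1,\epsilon)\le e^{tn}$ for all large $n$, all such $\pi$ and all $\psi$.
\item[(L)] For each real $t<f_1-h_w$ and all $K_1,\epsilon$ there are $L$ and $\epsilon'$ with the following property. If $n$ is large and the law of $(\psi(\pi^ip))_{0\le i<L}$ is within $\epsilon'$ of $\nu_L$, then $N(\pi,\psi;K_1,\epsilon)\ge e^{tn}$.
\end{enumerate}
Indeed, if (U) failed we could choose counterexamples with $K_1\uparrow G_1$, $\epsilon\to0$ and $n\to\infty$. They would have $N>0$, so they would form an admissible sequence. Since $N$ is monotone in $K_1$ and $\epsilon$, this sequence would contradict theorem \ref{thm:second}. Counterexamples to (L) with $L\to\infty$, $\epsilon'\to0$ and $n\to\infty$ would also form an admissible sequence contradicting it.

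For the upper bound, take real numbers $t_1>f_1-h_w$ and $t_2>f_2$. Choose $C>0$ with $\log|A|-\kappa(v)C<t_1+t_2$. By lemmas \ref{lem:cycles} and \ref{lem:solutions}, the terms of (\ref{eqn:sum}) with $\cyc(\sigma_2(v))>Cn/\log n$ contribute at most $e^{(t_1+t_2)n}$ for large $n$. By (U), for suitable $K_1,K_2,\epsilon$ the other terms contribute at most $e^{(t_1+t_2)n+o(n)}$. This gives the upper bound, including when $F=-\infty$.

For the lower bound, assume $F>-\infty$ and fix $K_1,K_2,\epsilon$. Take $t_1<f_1-h_w$ and $t_2<f_2$. Choose $C>0$ with $\log|A|-\kappa(v)C<t_2$. Let $L$ and $\epsilon'\le\epsilon$ be given by (L) for $t_1$, and put $K_2'=K_2\cup\{e,v,\dots,v^{L-1}\}$. By lemma \ref{lem:cycles}, for large $n$ at least $n!^re^{t_2n}$ members of $\cM'_n(K_2',\epsilon')$ satisfy $\cyc(\sigma_2(v))\le Cn/\log n$. Since $T_v=T_w$, (L) applies to each of them. So (\ref{eqn:sum}) is at least $e^{(t_1+t_2)n-o(n)}$.
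\end{proof}

The passage from $F$ to $f$ uses the recoding argument of [Bo10c, \S3]. That argument does not need the group to be free, and we include it in the form required here. Write $H_2(x)=-x\log x-(1-x)\log(1-x)$.

\begin{lem}\label{lem:recode}
Let $G$ be any group with a finite generating set $S$, and let $\phi$ be a finite observable for an action of $G$. Put $B=B(m)$ and $C=2|S||B|$. Let $\epsilon<1/(2C)$ and $\sigma\in\Hom(G,\sym(n))$. The number of $\Psi:[n]\to A^B$ such that $d^{\{e,s\}}_\sigma(\phi^B,\Psi)\le\epsilon$ for all $s\in S$ is at most
$$e^{nH_2(C\epsilon)}|A|^{C|B|\epsilon n}\,\big|\{\psi:[n]\to A~:~d^B_\sigma(\phi,\psi)\le3C\epsilon\}\big|.$$
\end{lem}

\begin{proof}
Given $\Psi$, put $\psi(p)=\Psi(p)_e$. For $s\in S\cup S^{-1}$, call $p$ {\em consistent for $s$} if $\Psi(p)_{\gamma s}=\Psi(\sigma(s)p)_\gamma$ whenever $\gamma,\gamma s\in B$. The corresponding identity always holds for $\phi^B$. Also, $p$ is consistent for $s$ exactly when $\sigma(s)p$ is consistent for $s^{-1}$. So for each $s$ at most $\epsilon n$ points are inconsistent.

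If every point of $\sigma(B)p$ is consistent for every $s$, then following geodesic words shows that $\Psi(p)=\psi^B(p)$. Hence $\Psi$ and $\psi^B$ differ in at most $C\epsilon n$ places. This gives $d^B_\sigma(\phi,\psi)\le\epsilon+2C\epsilon$. It also bounds the number of $\Psi$ with a given $\psi$ by the stated factor.
\end{proof}

For a free group with basis $S$, [Bo10c, theorem 1.4] states that the expected number of $\Psi$ in this lemma has lower as well as upper exponential growth rate tending to $(1-2|S|)H(\phi^B)+\sum_{s\in S}H(\phi^{B\cup Bs})$ as $\epsilon\to0$. The lemma, which is independent of section \ref{sec2}, then gives $\underline h\ge f$. This is the $\liminf$ assertion in theorem \ref{thm:free}.

We return to the group (\ref{eqn:G}). Two inequalities remain.

\begin{prop}\label{prop:le}
$h(\Sigma,T,\phi)\le f(T,\phi)$.
\end{prop}

\begin{proof}
Fix a finite nonempty $K\subset G$. For each $\sigma$ the map $\psi\mapsto\psi^K$ is injective. For finite $K_1\subset G_1$ and $K_2\subset G_2$,
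$$d^{K_i}_\sigma(\phi^K,\psi^K)\le d^{KK_1\cup KK_2}_\sigma(\phi,\psi)\qquad(i=1,2).$$
Proposition \ref{prop:F}, applied to $\phi^K$, now gives $h(\Sigma,T,\phi)\le F(T,\phi^K)$.
\end{proof}

\begin{prop}\label{prop:ge}
$\underline h(\Sigma,T,\phi)\ge\limsup_{m\to\infty}F(T,\phi^{B(m)})$.
\end{prop}

\begin{proof}
Apply the $\liminf$ form of proposition \ref{prop:F} to $\phi^{B(m)}$, taking $K_i$ to consist of $e$ and the generators of $G_i$. By lemma \ref{lem:recode},
$$F(T,\phi^{B(m)})\le\inf_{\epsilon>0}\liminf_{n\to\infty}\frac1n\log\bE\Big[\big|\{\psi:[n]\to A~:~d^{B(m)}_\sigma(\phi,\psi)\le\epsilon\}\big|\Big].$$
The right side decreases to $\underline h(\Sigma,T,\phi)$ as $m\to\infty$.
\end{proof}

Propositions \ref{prop:le} and \ref{prop:ge} and the definition of $f$ give
$$\limsup_mF(T,\phi^{B(m)})\le\underline h(\Sigma,T,\phi)\le h(\Sigma,T,\phi)\le f(T,\phi)\le\liminf_mF(T,\phi^{B(m)}).$$
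This proves theorem \ref{thm:main}.

\end{document}
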